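# One formula for 3-coloring bipartite graphs in online-LOCAL, and a short proof of the LCL collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbari, Eslami, Lievonen, Melnyk, Särkijärvi and Suomela proved that bipartite graphs can be 3-colored with locality $O(\log n)$ in the online-LOCAL model. We give a three-paragraph proof. Maintain a 2-coloring of the revealed graph by always flipping the smaller component, let $f(y)$ count the flips of $y$, and give $x$ the color $\max_y(3f(y)-d(x,y)) \bmod 3$. We also give a short proof of their other main result: online-LOCAL and LOCAL have the same broad locality classes for locally checkable problems on paths, cycles and rooted regular trees. The only outside result we use is $O(\log^* n)$-round symmetry breaking on paths and cycles.

## 1. Introduction

### Models and statements

All algorithms are deterministic and know the number of nodes $n$. Write $B(v,T)$ for the radius-$T$ ball around $v$ in the input graph $G$.

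In **online-LOCAL** with locality $T=T(n)$, an adversary queries the nodes in an order $v_1,\dots,v_n$. At step $i$ the algorithm sees $v_i$ and the induced subgraph
$$G_i=G\bigl[B(v_1,T)\cup\dots\cup B(v_i,T)\bigr],$$
and must irrevocably label $v_i$. It remembers everything it has seen.

In **LOCAL**, nodes have distinct identifiers bounded by $\mathrm{poly}(n)$, and each output is a function of the node's radius-$T$ neighborhood.

**Theorem 1** ([1, Theorem 1.1]). *There is an online-LOCAL algorithm that 3-colors every $n$-node bipartite graph with locality $3\lfloor\log_2 n\rfloor$.*

The second result concerns locally checkable labeling problems (LCLs) with a finite output alphabet $\Gamma$, in the two settings of [1].

- **Paths and cycles.** The instances are all paths, all cycles, or both, with arbitrary inputs from a finite alphabet. A node is *satisfied* if its labeled radius-$r$ neighborhood belongs to a given list, where $r\ge1$ is a constant.
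- **Rooted regular trees.** Each node has $0$ or $\delta$ children, and there are no inputs. An internal node is satisfied if its label and the multiset of its children's labels form an allowed *configuration*. Leaves are always satisfied. Here $n$ ranges over the possible sizes, $n\equiv1\pmod\delta$.

A *solution* is a labeling that satisfies every node.

**Theorem 2.** *Let an online-LOCAL algorithm $\mathcal A$ solve an LCL $\Pi$ with locality $T(n)$.*

- *(a) On paths and cycles, $T(n)=\Omega(n)$ or $\Pi$ has LOCAL locality $O(\log^* n)$.*
- *(b) On rooted regular trees, $T(n)=\Omega(\log n)$ or $\Pi$ has LOCAL locality $O(\log^* n)$.*
- *(c) On rooted regular trees, $T(n)=\Omega(n^{1/|\Gamma|})$ or $\Pi$ has LOCAL locality $O(\log n)$.*

This gives Theorems 5.2–5.4 of [1]. Locality $n$ always suffices, so (a) gives LOCAL locality $O(T+\log^* n)$ on paths and cycles. A LOCAL algorithm runs in online-LOCAL if identifiers are assigned in order of appearance. So (b) and (c) show that, on rooted regular trees, each of the lower bounds $\Omega(\log n)$ and $n^{\Omega(1)}$ holds in one model exactly when it holds in the other. As in [1], the conclusions pass to the intermediate models SLOCAL and dynamic-LOCAL.

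### Previous proofs

**Theorem 1.** The proof in [1] has locality $3\lceil\log_2 n\rceil$. It maintains groups with border counts and distinguishes three cases for each query. When incompatible groups meet, it commits three layers of nodes around one of them to future colors. The analysis needs an invariant on the frontier of the committed region, and a check that all commitments stay visible.

Chang, Mishra, Nguyen, Yang and Yeh [6] generalized this mechanism and proved a matching $\Omega(\log n)$ lower bound. The lower bound was extended to randomized algorithms in [2].

Bourreau, Casagrande, Göttlicher and Karunattillam [5] recently treated the stronger dynamic-LOCAL version of the problem. They note that the commitments make the algorithm of [1] hard to adapt to that model. Only an excerpt of [5] was available to me, so I cannot compare my argument with theirs, and I claim no priority for the dynamic statement.

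**Theorem 2.** For paths, [1] first speeds up the online algorithm and then simulates it in LOCAL. For trees, [1] reduces to two certificate theorems of Balliu et al. [3], which supply the LOCAL algorithms. Dhar et al. [10] strengthened the tree results to randomized algorithms and exact exponents, using the classifications in [3, 4]. We do not reprove those strengthenings.

### What is new

The contribution is the proofs.

- **Theorem 1** uses one counter per node and one formula. It needs no advance commitments, barriers, frontier invariant or cases for a query.
- **Theorem 2(a) and (b)** streamline the arguments of [1]. We read a LOCAL algorithm directly from one batch of answers of $\mathcal A$. This removes the intermediate online algorithm in (a) and the certificate theorem in (b).
- **Theorem 2(c)** uses a pigeonhole induction in place of the inflexible pairs, four-way gluings and moving connectors of [1]. Its LOCAL algorithm uses discounted subtree sizes in place of an iterated tree decomposition, and is proved in full.

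Several ingredients are borrowed. Flipping the smaller component is union by size, as in [6]; [1] uses a similar doubling argument. Viewing 3-colorings as height functions modulo 3 is classical, and a related potential drives the lower bound in [6]. Formula (1) below is a Lipschitz envelope of McShane's type [12].

In Theorem 2, querying disconnected fragments comes from [1]. Pumping and layered trees come from [7]. Flexible labels, sink components and one-sided path algorithms come from [3, 8], and heavy edges come from [13].

## 2. Proof of Theorem 1

Let $T=3\lfloor\log_2 n\rfloor$. The algorithm keeps a graph $H$, initially empty, and a counter $f(x)$ for each node of $H$. At step $i$ it grows $H$ into $G_i$. It first adds the new nodes with $f=0$. It then adds the new edges one at a time, by this rule:

> Before adding an edge $uv$ with $f(u)\equiv f(v)\pmod 2$, add $1$ to $f$ throughout the smaller of the components of $u$ and $v$, breaking ties arbitrarily.

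It then outputs $h(v_i)\bmod 3$, where
$$h(x)=\max_{y}\,\bigl(3f(y)-d_H(x,y)\bigr)\tag{1}$$
and $y$ ranges over the component of $x$ in $H$.

**Claim 1. $f\bmod 2$ properly colors $H$, and $0\le 3f\le T$.**
Suppose $f\bmod2$ is proper before $uv$ is added, and $f(u)\equiv f(v)$. A path from $u$ to $v$ in $H$ would have even length and would form an odd cycle with $uv$. So the two components are distinct. The rule therefore makes $uv$ proper and keeps all old edges proper. Whenever $f(x)$ increases, the component of $x$ at least doubles, so $f(x)\le\lfloor\log_2 n\rfloor$.

**Claim 2. $h\bmod 3$ properly colors $H$.**
By Claim 1, $d_H(x,y)\equiv f(x)+f(y)\pmod 2$. So every term of (1), and hence $h(x)$, has the parity of $f(x)$. Thus $h(x)\ne h(x')$ when $x$ and $x'$ are adjacent. Moving from $x$ to $x'$ changes each term by at most $1$, so $|h(x)-h(x')|=1$.

**Claim 3. After step $i$, the value $h(v_i)\bmod 3$ never changes.**
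Adding an isolated node has no effect. Incrementing $f$ on a component adds $0$ or $3$ to $h(v_i)$. An edge added after step $i$ is not in $G_i$, so it has an end outside $B(v_i,T)$. Every path from $v_i$ through this edge therefore has length greater than $T$. By Claim 1, any term of $h(v_i)$ that the edge creates or increases is still negative. The term $y=v_i$ is nonnegative, so the maximum is unchanged.

At the end $H=G$. By Claim 3 the outputs are the final values of $h\bmod3$, and by Claim 2 they form a proper coloring. ∎

*Remark.* The argument for Claim 3 shows that inserting an edge recolors only nodes within distance $T$ of both its ends. So the same algorithm works in the incremental dynamic-LOCAL model of [1].

## 3. Two tools for Theorem 2

The rest of the paper is independent of Section 2. Our LOCAL algorithms solve instances of bounded size by brute force, and break all ties by identifiers.

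### Experiments

Fix a possible instance size $N$ and put $D=T(N)+1$. We run $\mathcal A$, with size parameter $N$, on an unfinished instance made of disjoint *fragments*. These are paths or rooted regular trees, according to the setting.

A node is *hidden* if its distance from every node queried so far is at least $D$. Between queries we may create nodes, join hidden nodes by edges, and identify hidden nodes. These operations change no view that $\mathcal A$ has received, and they keep hidden nodes hidden.

Our path fragments will always have both ends hidden. Our tree fragments will always have a hidden root and a hidden leaf. Call a solution *consistent* if it agrees with the answers given so far.

**Lemma 3.** *Suppose the fragments have at most $N$ nodes in total.*

1. *For paths, concatenate the fragments in any order and with any orientations. Extend one end to reach $N$ nodes, and close the path into a cycle if all instances are cycles. The result has a consistent solution.*
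2. *For trees, every fragment has a consistent solution.*

*Proof.* For trees, stack the fragments by identifying the root of each with a hidden leaf of the previous one. Then repeatedly give a hidden leaf $\delta$ children until there are $N$ nodes. This is possible because all the sizes are $1$ modulo $\delta$.

In both settings we now have a legal $N$-node instance. Run $\mathcal A$ on it, starting with the same queries. It gives the same answers and goes on to produce a solution. For trees, this solution restricts to each fragment because leaves are unconstrained. ∎

We may apply the lemma to several alternative gluings of the same fragments, with the same answers. In the size bounds for experiments below, the implicit constants depend only on $\Pi$.

### Symmetry breaking

We use the following standard result.

**Fact** (Cole and Vishkin [9], Linial [11]). *For every constant $L$, a LOCAL algorithm of locality $O(\log^* n)$ selects, in any path or cycle with identifiers at most $\mathrm{poly}(n)$, a maximal set of nodes with pairwise distances greater than $L$.*

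**Lemma 4.** *For every constant $L$, one can mark nodes of a rooted tree with locality $O(\log^* n)$ so that, on every downward path, the marks are more than $L$ apart and any $2L+1$ consecutive nodes include a mark.*

*Proof.* Let $t$ be the locality of the path algorithm, with the identifier range doubled. The root invents a chain of $2t$ ancestors with fresh identifiers. Mark $v$ if the path algorithm, shown $v$ and its $2t$ nearest ancestors, selects the middle node. On each extended root-to-leaf path, the marks are the selected nodes shifted down by $t$. Both properties follow from the Fact. ∎

## 4. Proof of Theorem 2(a)

**Types.** Let $u$ be an input word with $|u|>2r$. Consider the labelings of $u$ that satisfy every node having at least $r$ nodes of $u$ on each side. Each such labeling gives a pair (first $2r$ nodes, last $2r$ nodes), recorded with inputs and outputs. The set of these pairs is the *type* of $u$. Types have two properties.

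*Replacement.* Suppose $u^*$ is a proper segment of a solved instance, and $u$ has the same type. Then we can replace $u^*$ by $u$ and obtain a solution with the same labels outside the segment. To do so, label $u$ so that it gives the same pair as $u^*$. Nodes with $r$ nodes of $u$ on each side are satisfied by definition. All other nodes see what they saw before.

*Pumping.* There are finitely many types, and the type of $u$ and a letter $\sigma$ determine the type of $u\sigma$. So there is a constant $p$ such that every word $u$ with $|u|\ge p$ has two prefixes of equal type. Repeating the part between them as needed gives a word $u^*$ of the same type as $u$, with $D\le|u^*|\le D+|u|$.

**Experiment.** Put $L=2p+2r$. A *block* is a word of length between $L$ and $5L$. Write each block as $b=ucv$ with $|u|=p$ and $|c|=2r$. Call $c$ its *core*, and put $b^*=u^*cv^*$.

For each block $b$, create $|\Gamma|^{2r}+1$ copies of $b^*$ and query their cores. This uses $O(D)$ nodes. If $T(n)$ is not $\Omega(n)$, we can fix $N$ so that this is at most $N$. By pigeonhole, two copies of $b^*$ receive the same core labeling. Call it $\lambda(b)$.

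**Algorithm.** Select a maximal set of nodes with pairwise distances greater than $2L$, and assign every node to its nearest selected node. This cuts the input into segments of between $L$ and $5L$ nodes. Each segment chooses a direction, reads itself as a block $b$, and labels its core with $\lambda(b)$. The unlabeled nodes form *gaps* of bounded length.

Consider the gap between the cores of adjacent blocks $b$ and $b'$. Take distinct copies of $b^*$ and $b'^*$ with answers $\lambda(b)$ and $\lambda(b')$. These exist even if $b=b'$. Apply Lemma 3 with these copies adjacent and oriented as in the input. For a gap at an end of the input path, instead put one copy at the end of the path.

Now replace the starred words in these copies by the original words. We obtain a solved instance containing the gap and its adjacent cores, with the prescribed core labels. The gap copies its labels from such an instance. This choice depends only on the blocks that meet the gap, so it takes constant locality.

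A radius-$r$ ball has at most $2r+1$ nodes and a core has $2r$. Hence every ball lies within one gap and its adjacent cores, and every node is satisfied. ∎

## 5. Proof of Theorem 2(b)

**Experiment.** Put $m=\delta^{5D}$. Create $m+|\Gamma|$ perfect $\delta$-ary trees of height $2D$, and query all their nodes at depth $D$. Their roots and leaves stay hidden.

Let $S$ be the set of labels returned. For each $a\in S$, reserve a tree in which $a$ occurs. At least $m$ trees $K_1,\dots,K_m$ are not reserved.

These trees, together with any one further tree of height at most $6D$, have $2^{O(D)}$ nodes. If $T(n)$ is not $\Omega(\log n)$, we can fix $N$ so that this is at most $N$. From now on $D$ is a constant.

**Algorithm.** Apply Lemma 4 with $L=2D$, and erase the marks at depth less than $D$. The *cut nodes* are the root and all nodes exactly $D$ levels below a mark.

Cut nodes and marks alternate along each root-to-leaf path. Unless the path ends first, a cut node is followed by a mark after between $D$ and $5D$ steps, and a mark is followed by a cut node after exactly $D$ steps.

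The *piece* of a cut node consists of that node and its descendants down to and including the next cut nodes. It has height at most $6D$. Its marks $y_1,\dots,y_s$ lie at depths between $D$ and $5D$ in the piece, and none is an ancestor of another. Hence $s\le m$.

Each piece embeds its subtree at $y_j$ into $K_j$, root to root, and copies the answers in $K_j$ to the cut nodes $D$ levels below $y_j$. The root of the input takes any label in $S$. Now every cut node has exactly one label, and that label is in $S$.

Finally, each piece extends these labels to a solution of itself by brute force. Every internal node lies in one piece together with all its children, so this solves $\Pi$ with locality $O(\log^* n)$.

**The extension exists.** Let $P$ be a piece whose top node has label $a$. In the tree reserved for $a$, take a queried node $x$ with answer $a$. Embed levels $0,\dots,D$ of $P$ into the subtree of $x$. Level $D$ lands on hidden leaves.

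From these leaves, grow the rest of $P$, stopping at its marks. Then identify each $y_j$ with the hidden root of $K_j$. The resulting fragment contains $P$, and its answers at the cut nodes are the prescribed labels. Lemma 3 gives a consistent solution, which restricts to $P$. ∎

## 6. Proof of Theorem 2(c)

Put $k=|\Gamma|$, and assume $T(n)$ is not $\Omega(n^{1/k})$.

For $S\subseteq\Gamma$, define a digraph $M(S)$ on $\Gamma$. It has an arc $a\to b$ if some allowed configuration has parent $a$, one child $b$, and all other children in $S$. A vertex is *flexible* if it lies on closed walks of two consecutive positive lengths.

Let $S_0=\Gamma$, and let $S_{i+1}$ be the set of vertices of $M(S_i)$ from which a flexible vertex is reachable. This operation is monotone, so $S_0\supseteq S_1\supseteq\cdots$.

### Step 1: $S_k$ is nonempty

Call a fragment *$i$-forcing* if every consistent solution of it has its root label in $S_i$. We show by induction that, at any point in an experiment, we can build a new $i$-forcing fragment using $O(D^i)$ new nodes, without touching the existing fragments. Fix $N$ so that the whole construction for $i=k$ uses at most $N$ nodes.

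A single node is $0$-forcing. For the inductive step, a *link* is a new node whose children are one new leaf and the roots of $\delta-1$ newly built $i$-forcing fragments. A *chain* consists of $2D$ links, with the new leaf of each identified with the root of the next. The edges from link roots to their new leaves form a path of length $2D$, the *spine*. In any consistent solution, the labels along the spine form a walk in $M(S_i)$.

Build $k+1$ chains and one spare link, and query the midpoint of each spine. Both ends of each spine stay hidden. Two chains $F$ and $F'$ receive the same answer $a$.

We could attach $F'$ to the bottom of the spine of $F$, either directly or with the spare link in between. Lemma 3, applied to these two alternatives, gives closed walks at $a$ in $M(S_i)$ of lengths $2D$ and $2D+1$. So $a$ is flexible.

We carry out neither attachment. In every consistent solution of $F$, the root label reaches $a$ in $M(S_i)$, so $F$ is $(i+1)$-forcing. We used $O(D)$ links, which completes the induction.

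By Lemma 3, the $k$-forcing fragment has a consistent solution. Hence $S_k\ne\emptyset$.

### Step 2: a set of labels that can be steered

The sets $S_0,\dots,S_k$ are nested nonempty subsets of a $k$-element set. So $S_i=S_{i+1}$ for some $i$. Call this set $S$. Let $Q$ be a strongly connected component of the induced digraph $M(S)[S]$ with no arc to $S\setminus Q$.

Any vertex of $Q$ has a walk in $M(S)$ to a flexible vertex $z$. Every vertex on that walk, or on a closed walk through $z$, reaches $z$. All these vertices therefore lie in $S_{i+1}=S$, and hence in $Q$.

Every large integer is a nonnegative integer combination of two given consecutive positive integers. Routing through $z$, we obtain a constant $\ell\ge1$ such that every ordered pair of vertices of $Q$ is joined by a walk in $Q$ of length exactly $\ell$.

Now take a configuration that witnesses an arc $a\to b$ in $Q$. All its children are in $S$, so each is an out-neighbor of $a$ in $M(S)[S]$ and thus lies in $Q$. We have proved:

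> **(★)** For any $a,b\in Q$, a downward path of $\ell$ edges and the children of its $\ell$ upper nodes can be labeled from $Q$, with $a$ at the top and $b$ at the bottom, so that the $\ell$ upper nodes are satisfied.

In particular, every $a\in Q$ has a configuration with all children in $Q$.

### Step 3: the LOCAL algorithm

Put $q=2^{-1/(6\ell)}$ and $R=\lceil 6\ell\log_2 n\rceil$, so that $q^Rn\le1$. Let $n_j(v)$ be the number of descendants exactly $j$ levels below $v$. Each node computes
$$w(v)=\sum_{j=0}^{R}q^j\,n_j(v).$$
Then $1\le w(v)\le n$, and
$$q\sum_{c\text{ child of }v}w(c)=w(v)-1+q^{R+1}n_{R+1}(v)\le w(v).\tag{2}$$

Each internal node chooses a child of largest weight. The edge to that child is *heavy*, and the edges to its other children are *light*. By (2), a downward step multiplies $w$ by at most $1/q$, and a light step multiplies it by at most $1/(2q)$.

Apply Lemma 4 with $L=\ell$. A *reset* is a marked node that has $\ell$ consecutive heavy edges directly above it. These edges form its *reset path*. Marks on a downward path are more than $\ell$ apart, and each node has at most one heavy child. So the reset paths are vertex-disjoint.

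Fix $a^*\in Q$. Give the root the label $a^*$, and label the tree downward by a fixed rule:

- At the top of a reset path, apply (★) with $a^*$ at the bottom.
- At every other internal node whose children are not yet labeled, use a configuration with all children in $Q$.

This defines a solution in which every reset has label $a^*$. The rule restarts at each reset. So a node can compute its label by simulating the rule from its nearest ancestor, possibly itself, that is a reset or the root.

It remains to bound the length of the path from that ancestor. Any $3\ell$ consecutive edges on it include a light edge. Otherwise, the lowest $2\ell+1$ nodes of that stretch would include a mark, and this mark would be a nearer reset. So each such stretch multiplies $w$ by at most
$$q^{-3\ell}/2=2^{-1/2}.$$
Since $1\le w\le n$, the path has fewer than $3\ell(2\log_2 n+1)$ edges. Including the computation of weights and marks, the locality is $O(\log n)$. ∎
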